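\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Mene}[1]{\stackrel{#1}{\longrightarrow}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Quadratic Synthesis of Asynchronous Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
Baudru and Morin showed that a non-deterministic automaton for a regular trace
language can be turned into a non-deterministic asynchronous automaton with
polynomially many local states. This paper gives a short and self-contained
proof of their theorem. Each process keeps one buffer of events, and buffers are
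concatenated when processes synchronize. The construction is not recursive, and
for any fixed alphabet it needs only quadratically many local states.
\end{abstract}
\noindent\textbf{Keywords}: Mazurkiewicz traces, asynchronous automata,
distributed synthesis.

\section*{Introduction}
Asynchronous automata are networks of finite-state processes that communicate
through shared actions. By Zielonka's theorem \cite{Zielonka87} they accept all
regular languages of Mazurkiewicz traces \cite{Diekert95}. Baudru and Morin
\cite{BM05,BM06} proved that, if non-determinism is allowed, the number of local
states can be kept polynomial in the size of a sequential specification, even a
non-deterministic one. They unfold the specification by induction on the
alphabet, and the degree of their polynomial is exponential in the number of
actions.

In this paper we derive that result from a single update rule. Each process holds
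a buffer of past events. When an action occurs, one participant collects the
buffers of the others and appends the new event. In the end the buffers spell a
permutation of the input (Subsection~\ref{SS-Buffers}). For a suitable choice of
the collecting processes, this permutation is equivalent to the input and no
event ever returns to a buffer that it has left (Subsection~\ref{SS-Owners}).
Two events that travel through the same sequence of buffers cannot overtake each
other, which gives a finite-state test for equivalence
(Subsection~\ref{SS-Test}). It remains to run the specification and the test on
the permuted word, and for this each buffer can be replaced by a pair of states
(Section~\ref{S-Finite}). The resulting bound is \emph{quadratic}. No result from
the literature is used in the proofs.

\section{Background and main result}
Throughout, $\Sigma$ is a fixed non-empty finite alphabet. An \emph{automaton}
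$\A=(Q,\imath,\Sigma,\Mene{},F)$ has a finite set of states $Q$, an initial state
$\imath$, transitions ${\Mene{}}\subseteq Q\times\Sigma\times Q$ and final states
$F\subseteq Q$. It need not be deterministic. Its language is written $L(\A)$.

\subsection{Mazurkiewicz traces}
Let $\|$ be a symmetric and irreflexive relation on $\Sigma$. Actions $a$ and $b$
are \emph{independent} if $a\|b$, and \emph{dependent} otherwise. We write
$u\sim v$ if $v$ can be obtained from $u$ by repeatedly exchanging adjacent
independent actions. A \emph{trace language} is a union of $\sim$-classes.

An automaton is an \emph{asynchronous system} if, whenever $a\|b$, two states that
are joined by a path labelled $ab$ are also joined by a path labelled $ba$. Such
an automaton clearly accepts a trace language.

\subsection{Asynchronous automata}\label{SS-AA}
A \emph{distribution} is a finite family $(\Sigma_k)_{k\in K}$ of subsets of
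$\Sigma$ such that two actions are dependent if and only if some $\Sigma_k$
contains both. The indices $k\in K$ are the \emph{processes}, and
$\Loc(a)=\{k\in K\mid a\in\Sigma_k\}$. This set is non-empty because $a$ depends
on itself.

\begin{definition}
An \emph{asynchronous automaton} has, for each process $k$, a finite set $Q_k$ of
local states with one initial element; for each action $a$, a binary relation
$\partial_a$ on $\prod_{k\in\Loc(a)}Q_k$; and a set of final global states
included in $\prod_{k\in K}Q_k$.
\end{definition}
On action $a$ the processes of $\Loc(a)$ move jointly according to $\partial_a$,
while the others keep their states. A word is accepted if it can lead from the
tuple of initial states to a final global state.

For each pair of dependent actions, equal or not, select one process whose
alphabet contains both. The selected processes still form a distribution. An
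asynchronous automaton over them extends to all processes: give every other
process a single state, which transitions and acceptance ignore. So we assume
from now on that
\[ K=\{1,\dots,m\}\qquad\text{with}\qquad m\leq|\Sigma|^2 . \]

\subsection{Main result and related work}
The main theorem of \cite{BM05} states that the language of an asynchronous system
with $|Q|$ states is accepted, over any distribution, by an asynchronous automaton
with $O(|Q|^d)$ local states per process. Here $d=(2|\Sigma|+2)^{|\Sigma|+1}$, and
the bound does not depend on the number of processes. We prove this with $2$ in
place of $d$, and we only require that the given automaton accept a trace language
(Theorem~\ref{T-Main}).

The closest earlier works are the other non-deterministic constructions.
Pighizzini \cite{Pighizzini93} proceeds by induction on a rational expression.
The unfolding of \cite{BM05,BM06} consists of two mutually recursive families of
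automata, and according to \cite{BM05} the full proof of its key lemma takes about
twenty pages. Baudru \cite{Baudru11} later gave a compositional construction,
polynomial in $|Q|$ and exponential in the number of processes. We keep from
\cite{BM05} the idea of running the specification on just one well-chosen word of
each trace. However, we neither unfold nor compose automata, and there is no
induction on the alphabet or on the set of processes.

Deterministic constructions rely on time-stamps and gossip
\cite{Zielonka87,Mukund97}, refined by zones in \cite{Genest06,Genest10}, or on the
expressive completeness of a dynamic logic \cite{Adsul24}. The bound of
\cite{Genest10} is $4^{m^4}|Q|^{m^2}$, for a \emph{deterministic} specification.
Simple deterministic constructions are known in special cases: quadratic ones for
acyclic \cite{Krishna13} and tree-like \cite{Lehaut26} architectures, and a linear
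one for specifications with a fixed fairness bound \cite{Berard25}. We are not
aware of an earlier quadratic bound for arbitrary distributions and
specifications.

Several of our ingredients have precedents. The buffers are copyless registers in
the sense of Alur and \v{C}ern\'y \cite{Alur10}, and summarizing a register by a
pair of states is a standard device. The choice made in Lemma~\ref{L-Owners} is
modelled on topological sorting by depth-first search \cite{Tarjan76}. Finitely
many kinds of order-preserving causal paths, which appear here as routes, also
underlie the non-deterministic gossip protocol of Bollig, Fortin and Gastin
\cite{Bollig18} and the path formulas of \cite{Adsul24}.

\section{Buffering algorithm}\label{S-Buffering}
This section does not involve any automaton. We fix a word $u=a_1\dots a_n$ and
call its positions $1,\dots,n$ \emph{events}. We put $\Loc(e)=\Loc(a_e)$ and say
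that $e$ is a \emph{$k$-event} if $k\in\Loc(e)$.

An \emph{enumeration} is a word $w=w_1\dots w_n$ in which each event occurs once.
Its \emph{label} is $\lambda(w)=a_{w_1}\dots a_{w_n}$. It is a
\emph{linearization} if, for every process $k$, it lists the $k$-events in
increasing order. In that case $\lambda(w)\sim u$. Indeed, two adjacent events of
a linearization that are in decreasing order share no process, so they carry
independent actions, and exchanging them gives a linearization with fewer
inversions.

\subsection{Buffers and routes}\label{SS-Buffers}
An \emph{assignment} $\pi$ gives each event $e$ an \emph{owner}
$\pi(e)\in\Loc(e)$. For $o\in\Loc(a)$, let $\langle a,o\rangle$ be the list of the
processes of $\Loc(a)$ with $o$ first and the others in increasing order.

Given $\pi$, the algorithm maintains for each process $k$ a word of events $x_k$,
its \emph{buffer}, which is initially empty. It performs steps $e=1,\dots,n$. With
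$(k_1,\dots,k_r)=\langle a_e,\pi(e)\rangle$, step $e$ is
\begin{equation}\label{E-Step}
  x_{k_1}:=x_{k_1}x_{k_2}\dots x_{k_r}\,e,
  \qquad x_{k_2}:=\varepsilon,\ \dots,\ x_{k_r}:=\varepsilon .
\end{equation}
The \emph{output} is the enumeration $w=x_1x_2\dots x_m$ obtained after step $n$.
Since buffers are never split, the content of any buffer at any time is a factor
of $w$.

The \emph{route} $\rho(e)\in K^+$ of an event $e$ lists the successive buffers
that hold $e$. It begins with $k=\pi(e)$. The event $e$ stays in $x_k$ until the
next $k$-event $f$, and from then on it travels with $f$. Therefore
\begin{equation}\label{E-Route}
  \rho(e)=
  \begin{cases}
    k & \text{if there is no $k$-event after $e$,}\\
    \rho(f) & \text{if $\pi(f)=k$,}\\
    k\,\rho(f) & \text{if $\pi(f)\neq k$.}
  \end{cases}
\end{equation}
These equations determine all routes, by descending induction on $e$. We denote by
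$H$ the finite set of words over $K$ in which no process occurs twice, including
the empty word.

\subsection{Choosing the owners}\label{SS-Owners}

\begin{lemma}\label{L-Owners}
There is an assignment whose output is a linearization and whose routes all belong
to $H$.
\end{lemma}
\begin{proof}
We choose the owners from the last event to the first. Along the way we build
words $W_n,\dots,W_0$, where $W_e$ contains once each event greater than $e$ and
once each of the variables $X_1,\dots,X_m$. Put $W_n=X_1\dots X_m$. Given $W_e$,
\begin{center}
\emph{let $\pi(e)$ be the process of $\Loc(e)$ whose variable is leftmost in $W_e$.}
\end{center}
With $(k_1,\dots,k_r)=\langle a_e,\pi(e)\rangle$, obtain $W_{e-1}$ from $W_e$ by
erasing $X_{k_2},\dots,X_{k_r}$ and then replacing $X_{k_1}$ with the block
$X_{k_1}\dots X_{k_r}\,e$. Thus $X_{k_2},\dots,X_{k_r}$ move to the left, and no
other symbol moves.

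By (\ref{E-Step}), substituting into $W_e$ the contents of the buffers after step
$e$ gives the same word for all $e$. Comparing $e=n$ with $e=0$, we see that the
output is $W_0$ with its variables erased.

We claim first that in each $W_e$, and for each $k$, the $k$-events occur to the
right of $X_k$ and in increasing order. This is trivial for $W_n$, and passing
from $W_e$ to $W_{e-1}$ affects it only for $k\in\Loc(e)$. For such $k$, the choice
of $\pi(e)$ ensures that $X_{k_1}$ precedes all $k$-events in $W_e$. Hence the new
block, in which $X_k$ precedes $e$, precedes them in $W_{e-1}$. This proves the
claim, and so the output is a linearization.

We claim next that $\rho(e)\in H$ and that, in $W_e$, no process of $\rho(e)$ has
its variable to the right of $X_{\pi(e)}$. We use descending induction on $e$. Let
$k=\pi(e)$. If there is no $k$-event after $e$, then $\rho(e)=k$ and we are done.
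Otherwise let $f$ be the next one. If $\pi(f)\neq k$, then $X_k$ is to the right of
$X_{\pi(f)}$ in $W_f$, so $k$ does not occur in $\rho(f)$ by the induction
hypothesis. Thus (\ref{E-Route}) gives $\rho(e)\in H$ whether or not $\pi(f)=k$.
In $W_{f-1}$ the variables of $\rho(f)$ are still at or to the left of
$X_{\pi(f)}$, hence at or to the left of $X_k$. They remain so down to $W_e$,
because $X_k$ does not move in between and variables only move to the left.
By (\ref{E-Route}) the claim holds for $e$.
\qed
\end{proof}

\subsection{Checking the output}\label{SS-Test}
Now let $\pi$ be an arbitrary assignment, with output $w$.

\begin{lemma}\label{L-Fifo}
If $e<f$ and $\rho(e)=\rho(f)$, then $e$ precedes $f$ in $w$.
\end{lemma}
\begin{proof}
Let $e_j$ and $f_j$ be the steps at which $e$ and $f$ enter the $j$-th buffer of
their common route. We have $e_1=e<f=f_1$. Take the largest $j$ with $e_j<f_j$.
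When step $f_j$ begins, $e$ has not yet left its $j$-th buffer, for otherwise
$e_{j+1}<f_j<f_{j+1}$. That step puts $f$ into this buffer, to the right of its
previous content. So $e$ precedes $f$ in a factor of $w$.
\qed
\end{proof}

Let $\last_k(e)$ be the route of the last $k$-event before $e$ in the order
$1,\dots,n$, and let $\last^w_k(e)$ be the route of the last $k$-event before $e$
in $w$. Each is $\varepsilon$ if no such event exists. We also allow $e=\infty$,
which comes after all events in both orders.

\begin{lemma}\label{L-Test}
The output $w$ is a linearization if and only if $\last^w_k(e)=\last_k(e)$ for
every process $k$ and every $e$ that is a $k$-event or $\infty$.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Assume that it holds and fix $k$. Let
$e_1<\dots<e_p$ be the $k$-events, let $f_1,\dots,f_p$ be the same events in the
order of $w$, and put $e_{p+1}=f_{p+1}=\infty$. Suppose that the two lists differ,
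and take the largest $i$ with $e_i\neq f_i$. The condition at $e_{i+1}=f_{i+1}$
gives $\rho(e_i)=\rho(f_i)$. Moreover $\{e_1,\dots,e_i\}=\{f_1,\dots,f_i\}$, so
$f_i<e_i$ while $e_i$ precedes $f_i$ in $w$. This contradicts Lemma~\ref{L-Fifo}.
\qed
\end{proof}

\subsection{An example}
Let the actions $a,b,c,d$ have locations $\{1,2\}$, $\{2,3\}$, $\{3,4\}$,
$\{4,1\}$. Take $u=cabd$ and name each event by its action. The proof of
Lemma~\ref{L-Owners} turns $X_1X_2X_3X_4$ successively into
\begin{gather*}
X_1X_4\,d\,X_2X_3,\qquad X_1X_4\,d\,X_2X_3\,b,\\
X_1X_2\,a\,X_4\,d\,X_3\,b,\qquad X_1X_2\,a\,X_4X_3\,c\,d\,b .
\end{gather*}
The owners of $c,a,b,d$ are $4,1,2,1$, their routes are $41,1,2,1$, and the output
is $acdb\sim u$. If process $3$ owns $c$ instead, the output is $w=adcb$, which is
not equivalent to $u$. The test detects this, since then $\last_4(d)=\rho(c)=32$
whereas $\last_4^w(d)=\varepsilon$.

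\section{From buffers to local states}\label{S-Finite}
We now fix an automaton $\A=(Q,\imath,\Sigma,\Mene{},F)$ such that $L(\A)$ is a
trace language. Binary relations are composed from left to right.

\subsection{Reading the output}
We first combine $\A$ with the test of Lemma~\ref{L-Test}. Put $S=Q\times H^K$ and
$s_0=(\imath,(\varepsilon,\dots,\varepsilon))$. For $a\in\Sigma$, $t\in H$ and
$h\in H^{\Loc(a)}$, let $\Delta(a,t,h)\subseteq S\times S$ consist of the pairs
$((q,g),(q',g'))$ such that
\[
q\Mene{a}q',\qquad
g_k=h_k\text{ and }g'_k=t\text{ for }k\in\Loc(a),\qquad
g'_k=g_k\text{ for }k\notin\Loc(a).
\]
For $h\in H^K$, put $\Acc(h)=\{(s_0,(q,h))\mid q\in F\}$.

Consider a word $u$ with an assignment whose routes belong to $H$. To each event
$e$ we attach the relation
\[
\Delta_e=\Delta\bigl(a_e,\rho(e),(\last_k(e))_{k\in\Loc(e)}\bigr).
\]
For a word of events $x=e_1\dots e_p$ we put
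$\Delta_x=\Delta_{e_1}\cdots\Delta_{e_p}$. For the empty word this is the identity
relation $\Id$ on $S$.

\begin{lemma}\label{L-Read}
Let $w$ be the output. Then $\Delta_w$ meets $\Acc((\last_k(\infty))_{k\in K})$ if
and only if $w$ is a linearization and $\lambda(w)\in L(\A)$.
\end{lemma}
\begin{proof}
Start from $s_0$ and follow the relations $\Delta_e$ in the order of $w$. The
component $g_k$ is necessarily $\last^w_k(e)$ just before $e$ is read, and
$\last^w_k(\infty)$ at the end. So the conditions on the components $g_k$ are
exactly the equalities of Lemma~\ref{L-Test}. The conditions on the component $q$
say that it follows an accepting path of $\A$ labelled $\lambda(w)$.
\qed
\end{proof}

\subsection{Construction of the asynchronous automaton}
The asynchronous automaton $\B$ guesses the route of each event. A local state of
process $k$ is a pair $(h_k,R_k)$, where $h_k\in H$ and $R_k$ is either $\Id$ or a
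singleton $\{(s,s')\}\subseteq S\times S$. The word $h_k$ records the route of the
latest $k$-event, and the relation $R_k$ stands for the buffer $x_k$. Each process
starts in $(\varepsilon,\Id)$.

To perform an action $a$ from $(h_k,R_k)_{k\in\Loc(a)}$, the participants choose a
non-empty word $t\in H$ whose first letter $o$ lies in $\Loc(a)$, and a pair
$(s,s')\in S\times S$. With $(k_1,\dots,k_r)=\langle a,o\rangle$, they require:
\begin{description}
\item[\textsf{T1}:] for each $k\in\Loc(a)$ such that $h_k$ begins with $k$, we have
  $h_k=t$ if $k=o$, and $h_k=k\,t$ if $k\neq o$;
\item[\textsf{T2}:]
  $(s,s')\in R_{k_1}\cdots R_{k_r}\,\Delta\bigl(a,t,(h_k)_{k\in\Loc(a)}\bigr)$.
\end{description}
Then $o$ moves to $(t,\{(s,s')\})$ and every other participant moves to $(t,\Id)$.
This defines $\partial_a$. A global state $(h_k,R_k)_{k\in K}$ is final if:
\begin{description}
\item[\textsf{F1}:] for each $k\in K$ such that $h_k$ begins with $k$, we have
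  $h_k=k$;
\item[\textsf{F2}:] $R_1\cdots R_m$ meets $\Acc((h_k)_{k\in K})$.
\end{description}

\subsection{Complexity analysis}
We have $|H|=\sum_{j=0}^m m!/j!\leq 3\cdot m!$ and $|S|=|H|^m|Q|$. Hence each
process has
\begin{equation}\label{E-Size}
  |Q_k|=|H|\,(|S|^2+1)\leq 2\,(3\cdot m!)^{2m+1}\,|Q|^2
\end{equation}
local states. Recall from Subsection~\ref{SS-AA} that $m\leq|\Sigma|^2$, however
many processes the original distribution has. For a fixed distribution, the
transitions and final states of $\B$ can be listed by direct enumeration in time
polynomial in $|Q|$.

\begin{theorem}\label{T-Main}
Let $\A$ be a possibly non-deterministic automaton with $|Q|$ states that accepts a
trace language, for instance an asynchronous system. Over any distribution, the
asynchronous automaton $\B$ satisfies $L(\B)=L(\A)$. Each of its processes has at
most $C\,|Q|^2$ local states, where $C$ depends only on $|\Sigma|$.
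\end{theorem}

\subsection{Proof of the theorem}
The bound is (\ref{E-Size}), so it remains to compare the languages.

Consider first any way of giving each event $e$ of a word $u$ a non-empty word
$t_e\in H$ whose first letter $\pi(e)$ lies in $\Loc(e)$, and update the components
$h_k$ as $\B$ does. Then $h_k=t_e$ for the latest $k$-event $e$, and
$h_k=\varepsilon$ if there is none. Hence $h_k$ begins with $k$ exactly when $k$
owns the latest $k$-event. Conditions \textsf{T1} at all steps and \textsf{F1} at
the end are therefore the equations (\ref{E-Route}), written for the words $t_e$.
So \emph{they hold if and only if $t_e=\rho(e)$ for all $e$}, where $\rho$ denotes
the routes of the assignment $\pi$. In that case $h_k=\last_k(e)$ just before step
$e$, and $h_k=\last_k(\infty)$ at the end. In particular the last factor in
\textsf{T2} at step $e$ is $\Delta_e$.

\paragraph{Proof that $L(\B)\subseteq L(\A)$.}
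Take an accepting run of $\B$ on $u$. As just seen, the words chosen along the run
are the routes of an assignment, and they belong to $H$. Run the buffering
algorithm with this assignment and let $w$ be its output. By (\ref{E-Step}) and
\textsf{T2}, the inclusions $R_k\subseteq\Delta_{x_k}$, which hold initially, are
preserved by each step. At the end we get $R_1\cdots R_m\subseteq\Delta_w$. By
\textsf{F2} and Lemma~\ref{L-Read}, $w$ is a linearization and
$\lambda(w)\in L(\A)$. Since $u\sim\lambda(w)$, we have $u\in L(\A)$.

\paragraph{Proof that $L(\A)\subseteq L(\B)$.}
Let $u\in L(\A)$. Take the assignment of Lemma~\ref{L-Owners}, with output
$w=w_1\dots w_n$, and choose $t_e=\rho(e)\in H$. Then \textsf{T1} and \textsf{F1}
hold. As $w$ is a linearization, $\lambda(w)\sim u$ and so $\lambda(w)\in L(\A)$.
By Lemma~\ref{L-Read} there are $s_1,\dots,s_n\in S$ such that
$(s_{i-1},s_i)\in\Delta_{w_i}$ for all $i$ and
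$(s_0,s_n)\in\Acc((\last_k(\infty))_{k\in K})$.

At any time each buffer $x_k$ is a factor of $w$. Put $R_k=\Id$ if $x_k$ is empty,
and $R_k=\{(s_i,s_j)\}$ if $x_k=w_{i+1}\dots w_j$ with $i<j$. At step $e$ the words
$x_{k_1},\dots,x_{k_r},e$ are consecutive factors of $w$. Hence the pair attached
to their concatenation belongs to $R_{k_1}\cdots R_{k_r}\Delta_e$, which is
\textsf{T2}. In the same way, $w=x_1\dots x_m$ at the end gives
$(s_0,s_n)\in R_1\cdots R_m$, whence \textsf{F2}. We have obtained an accepting run
of $\B$ on $u$.
\qed

\section*{Conclusion and future work}
One buffer per process suffices to reorder any word into an equivalent one, and
routes without repetition suffice to certify the result. This proves the theorem
of Baudru and Morin with exponent $2$ for every alphabet.

The owners in Lemma~\ref{L-Owners} depend on the future of the execution, so the
method does not by itself give the deterministic automata of Zielonka's theorem.
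We have proved no lower bound. It would be interesting to know whether the
exponent $2$ is optimal, and how far the factor $2^{O(m^2\log m)}$ in
(\ref{E-Size}) can be reduced.

\end{document}
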